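\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reg}{\textnormal{reg}}
\newcommand{\lex}{\textnormal{lex}}
\newcommand{\Proj}{\textnormal{Proj}\,}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cat}[2]{(#1\,|\,#2)}

\begin{document}

\title[Regularities by exchanges of terms]
{All regularities for a given Hilbert function by exchanges of terms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over an infinite field, the Castelnuovo-Mumford regularities of the projective schemes with a given Hilbert function form an interval, and so do those of the homogeneous ideals with a given Hilbert function. I give an elementary proof of these results of Cioffi and Murai. One explicit exchange of terms moves a strongly stable ideal towards the lex-segment ideal, preserves the Hilbert function, and raises the regularity by $0$ or $1$.

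The theorems of Macaulay, Green and Gotzmann are not used. The existence of the lex-segment ideal and the maximality of its regularity follow from the same argument.
\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert function of a projective scheme does not determine its Castelnuovo-Mumford regularity, but it leaves only finitely many possibilities. The largest one is given by a lex-segment ideal \cite{Bigatti,Hulett,Pardue}, and the smallest one is computed in \cite{CLMR}. Le Tuan Hoa asked whether all intermediate values occur. F.~Cioffi \cite[Theorem~3.10 and Corollary~3.11]{Cioffi} gave a positive answer over every infinite field, in a geometric and in an algebraic form (see Theorem~\ref{th:main} and Corollary~\ref{cor:algebraic} below).
\begin{itemize}
\item[(A)] Let $m_u$ be the least regularity of a scheme with Hilbert function $u$. The regularities of such schemes are exactly the integers $m$ with $m_u\le m\le\reg(\lex(\Delta u))$.
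\item[(B)] The regularities of the homogeneous ideals with Hilbert function $f$ form an interval with maximum $\reg(\lex(f))$, and each of them is attained by a strongly stable ideal.
\end{itemize}

The proof in \cite{Cioffi} is an induction on the dimension. It relies on Gotzmann numbers, on computations with binomial expansions, and on the minimal functions, the expanded lifting and the formula for $m_u$ of \cite{CLMR}.

The interval property for ideals had been obtained earlier by S.~Murai \cite[Section~3]{Murai}, whose proof is the simplest one I know in the literature. He shows that an ideal of regularity at most $d$ has the Hilbert function of a \emph{$d$-lexsegment ideal}, which is lexicographic in degrees below $d$ and piecewise lexicographic in degree $d$. The existence of this ideal rests on Macaulay's theorem \cite{Macaulay} and on Bayer's comparison between strongly stable sets and lex-segments \cite[Lemma~2.1]{Murai}, which is the monomial case of Green's hyperplane restriction theorem.

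Like both of these proofs, the present one first reduces to strongly stable ideals, whose regularity is the largest degree of a minimal generator. After that it needs no theorem on Hilbert functions. If a strongly stable ideal $I$ is not a lex-segment ideal, an extremal choice singles out some terms of $I$ and replaces them by greater terms of the same degree. The result is a strongly stable ideal $J$ with
\[
\reg(I)\le\reg(J)\le\reg(I)+1
\]
(Theorem~\ref{th:exchange}). Repeating the exchange leads to the lex-segment ideal, and no value of the regularity can be skipped on the way. This gives (A) and (B), including the upper bound.

Some of the ideas are borrowed. The description of strongly stable ideals as up-sets is well known (see \cite{Snellman} and \cite[Section~7.7]{Floystad}). Trading terms between strongly stable ideals is a known device for proving the connectedness of Hilbert schemes \cite{PS,KL}. Making a compression work by choosing it minimal is modelled on the $UV$-compressions used for the Kruskal-Katona theorem (see \cite{BL}). What I believe to be new is the particular exchange of Definition~\ref{def:exchange}, together with its effect on the regularity.

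The proof occupies Sections~\ref{sec:exchange} and~\ref{sec:main}. Section~\ref{sec:explicit} only shows how to carry out the exchanges in practice.

\section{Preliminaries}

Let $K$ be an infinite field and $A:=K[x_1,\dots,x_n]$, with $x_1\succ\dots\succ x_n$. Ideals are homogeneous and proper. I leave aside the zero ideal, which is the only ideal of $A$ with its Hilbert function. A \emph{scheme} is a non-empty closed subscheme $X\subsetneq\mathbb P^n_K=\Proj S$, where $S:=A[x_{n+1}]$. Its Hilbert function and its regularity $\reg(X)$ are those of its saturated ideal $I(X)$. Here the Hilbert function of an ideal means that of the quotient ring. I write $\Delta u(t):=u(t)-u(t-1)$, with $u(-1):=0$.

A \emph{term} is a power product of the variables, and $\prec$ is the lexicographic order, both on terms and on vectors of integers. A monomial ideal $I$ is \emph{strongly stable} if $x_kw\in I$ implies $x_iw\in I$ for all terms $w$ and all $i<k$. It is a \emph{lex-segment ideal} if, with each of its terms, it contains all greater terms of the same degree. There is clearly at most one lex-segment ideal in $A$ with a given Hilbert function $f$, and it is denoted by $\lex(f)$.

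Two standard facts are quoted.
\begin{itemize}
\item[(F1)] For every ideal of $A$ there is a strongly stable ideal of $A$ with the same Hilbert function and the same regularity. In characteristic zero one takes the generic initial ideal for the degrevlex order \cite{BS}, and in general the zero-generic initial ideal \cite[Section~2]{CS}.
\item[(F2)] The regularity of a strongly stable ideal is the largest degree of its minimal generators \cite{EK}.
\end{itemize}

Identify the term $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ with the vector of the partial sums $s_i:=\alpha_1+\dots+\alpha_i$, and a monomial ideal with the set of its terms. The set of all terms becomes
\[
\T=\{s\in\N^n : s_1\le\dots\le s_n\}.
\]
The degree of $s$ is $s_n$, and the identification preserves $\prec$. Write $s\le t$ if $s_i\le t_i$ for all $i$, and note that this implies $s\preceq t$. A set $U\subseteq\T$ is an \emph{up-set} if it contains every term $t$ such that $t\ge s$ for some $s\in U$. For $r\in\N$, let $s\wedge r$ be the vector with entries $\min\{s_i,r\}$.

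\begin{lemma}\label{lem:dictionary}
\textup{(i)} A non-empty proper subset of $\T$ is a strongly stable ideal if and only if it is an up-set.

\textup{(ii)} A strongly stable ideal $I$ has $\reg(I)\le r$ if and only if $s\wedge r\in I$ for every $s\in I$.
\end{lemma}

\begin{proof}
(i) Raising $s_i$ by $1$ multiplies the term by $x_i/x_{i+1}$ if $i<n$, and by $x_n$ if $i=n$. A set of terms is a strongly stable ideal exactly when it is closed under these moves, whenever they give a term. If $s\le t$, such moves lead from $s$ to $t$ within $\T$: raise the entries from the last to the first.

(ii) The term $s\wedge r$ divides $s$ and has degree at most $r$. So the condition implies that $I$ is generated in degrees at most $r$. Conversely, if $g\in I$ divides $s$ and has degree at most $r$, then $g\le s\wedge r$, whence $s\wedge r\in I$. Now apply (F2).
\end{proof}

\section{Regularity and an exchange of terms}\label{sec:exchange}

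In this section $I$ is a strongly stable ideal that is not a lex-segment ideal. The concatenation of two vectors $a$ and $c$ is denoted by $\cat ac$.

\begin{definition}
For $1\le j<n$, a \emph{$j$-inversion} of $I$ is a triple $(a,b,c)$ with $a,b\in\N^j$ and $c\in\N^{n-j}$ such that
\[
a\prec b,\qquad \cat ac\in I,\qquad \cat bc\in\T\setminus I.
\]
\end{definition}

Terms of the same degree have the same last entry, so $I$ has an $(n-1)$-inversion. From now on, $j$ is the least integer for which $I$ has a $j$-inversion.

\begin{lemma}\label{lem:inversion}
Every $j$-inversion $(a,b,c)$ satisfies $b_j<a_j$.
\end{lemma}

\begin{proof}
If $a_j\le b_j$, then $\cat{a_1,\dots,a_{j-1},b_j}{c}$ is a term and is $\ge\cat ac$, so it lies in $I$. Hence it differs from $\cat bc$, which forces $j>1$ and $(a_1,\dots,a_{j-1})\prec(b_1,\dots,b_{j-1})$. These two vectors and $\cat{b_j}{c}$ form a $(j-1)$-inversion, a contradiction.
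\end{proof}

\begin{definition}\label{def:exchange}
Among all $j$-inversions $(a,b,c)$, choose $a$ as small as possible with respect to $\prec$ and then, for this $a$, choose $b$ as large as possible. This can be done because $\prec$ well-orders $\N^j$ and Lemma~\ref{lem:inversion} leaves finitely many $b$. Let
\[
d:=a_j,\qquad C:=\{c:(a,b,c)\text{ is a $j$-inversion}\}.
\]
The \emph{exchange} of $I$ is the set $J$ obtained from $I$ by replacing $\cat ac$ by $\cat bc$ for every $c\in C$.
\end{definition}

Since $b_j<a_j$, the vector $\cat bc$ is a term whenever $\cat ac$ is. These two terms have the same degree, because $j<n$. Thus $J\neq I$ arises by replacing terms, one for one, by greater terms of the same degree.

\begin{theorem}\label{th:exchange} {\rm (Exchange)}
The set $J$ is a strongly stable ideal with the same Hilbert function as $I$, and $\reg(I)\le\reg(J)\le\reg(I)+1$.
\end{theorem}

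\begin{proof}
\emph{Step 1: $J$ is an up-set.} Let $s\in J$, and let $t\ge s$ be a term. In this step $a',b'$ denote vectors of length $j$.

Suppose that $s=\cat bc$ with $c\in C$, and write $t=\cat{b'}{c'}$, so that $b'\succeq b\succ a$. If $t\in I$, then $t$ is not removed, since $b'\ne a$. If $t\notin I$, then $(a,b',c')$ is a $j$-inversion, because $\cat{a}{c'}$ is a term and is $\ge\cat ac$. The maximality of $b$ gives $b'=b$, so $t$ is one of the added terms.

Otherwise $s=\cat{a'}{c'}$ is a term of $I$ that is not removed, and $t\in I$. Assume that $t$ is removed, say $t=\cat ac$ with $c\in C$. Then $\cat{a'}{c}$ is a term and is $\ge s$, so $(a',b,c)$ is a $j$-inversion with $a'\preceq a$. The minimality of $a$ gives $a'=a$. But the term $\cat{b}{c'}\le\cat bc$ is not in $I$. Hence $c'\in C$ and $s$ is removed, a contradiction.

So $J$ is a strongly stable ideal. It has as many terms as $I$ in each degree.

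\smallskip
\emph{Step 2: $d\le\reg(I)$ and $d<\reg(J)$.} Fix $c\in C$ and let $r:=\reg(I)$. The term $\cat{a\wedge r}{c}$ is $\ge\cat ac\wedge r$, so it lies in $I$ by Lemma~\ref{lem:dictionary}. Thus $(a\wedge r,b,c)$ is a $j$-inversion. The minimality of $a$ gives $a\wedge r=a$, that is, $d\le r$.

Next, for $N$ large, the term $t:=(a_1,\dots,a_{j-1},N,\dots,N)$ is $\ge\cat ac$ and does not begin with $a$. So $t\in J$. On the other hand $t\wedge d\le\cat ac\notin J$, so $t\wedge d\notin J$. By Lemma~\ref{lem:dictionary}(ii), $\reg(J)>d$.

\smallskip
\emph{Step 3: for $r>d$, one has $\reg(I)\le r$ if and only if $\reg(J)\le r$.} Partition $\T$ into \emph{blocks}: the pairs $\{\cat ac,\cat bc\}$ with $\cat ac\in\T$, and singletons for all other terms. By construction, $I$ and $J$ have the same number of elements in each block.

A term $s$ belongs to a pair exactly when it begins with $a$ or $b$ and $s_{j+1}\ge d$. All entries of $a$ and $b$ are at most $d<r$, so this holds for $s$ if and only if it holds for $s\wedge r$. Hence $s\mapsto s\wedge r$ maps each block $B$ bijectively onto a block $B\wedge r$.

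If $U$ is a strongly stable ideal, then $s\wedge r\in U$ always implies $s\in U$. So Lemma~\ref{lem:dictionary}(ii) says that $\reg(U)\le r$ if and only if
\[
|U\cap B|=|U\cap(B\wedge r)|\quad\text{for every block }B.
\]
This condition is the same for $U=I$ and for $U=J$.

\smallskip
By Step~2, Step~3 applies to $r=\reg(J)$ and to $r=\reg(I)+1$. This gives the two inequalities.
\end{proof}

\section{From exchanges to the main result}\label{sec:main}

\begin{proposition}\label{prop:path}
Let $I\subset A$ be an ideal with Hilbert function $f$. Then $\lex(f)$ exists and $\reg(I)\le\reg(\lex(f))$. Every integer between these two numbers is the regularity of a strongly stable ideal of $A$ with Hilbert function~$f$.
\end{proposition}

\begin{proof}
By (F1), take a strongly stable ideal $J^0$ with Hilbert function $f$ and $\reg(J^0)=\reg(I)$. As long as $J^k$ is not a lex-segment ideal, let $J^{k+1}$ be its exchange.

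Suppose that this never stops. Each degree $t$ has finitely many terms, and terms are only replaced by greater ones. So the component $J^k_t$ is eventually constant, say equal to $L_t$. Then $L:=\bigoplus_tL_t$ is an ideal with Hilbert function $f$. As $L$ is finitely generated, $L\subseteq J^k$ for all large $k$, and equality holds because the Hilbert functions agree. This contradicts $J^{k+1}\ne J^k$.

So the sequence ends with $\lex(f)$. By Theorem~\ref{th:exchange}, the regularity increases along it by steps of $0$ or $1$.
\end{proof}

\begin{theorem}\label{th:main} {\rm (Main Result)}
Let $u$ be the Hilbert function of a scheme, and let $m_u$ be the least regularity of a scheme with Hilbert function $u$. An integer $m$ is the regularity of a scheme with Hilbert function $u$ if and only if
\[
m_u\le m\le\reg(\lex(\Delta u)).
\]
The scheme can be chosen so that its saturated ideal is strongly stable.
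\end{theorem}

\begin{proof}
Let $X$ have Hilbert function $u$. Since $I(X)$ is saturated and $K$ is infinite, after a linear change of coordinates $x_{n+1}$ is a non-zero-divisor on $S/I(X)$. Reduction modulo $x_{n+1}$ then preserves the graded Betti numbers. So the image of $I(X)$ in $A$ has Hilbert function $\Delta u$ and regularity $\reg(X)$. By Proposition~\ref{prop:path}, $\reg(X)\le\reg(\lex(\Delta u))$.

Now choose $X$ with $\reg(X)=m_u$, and let $m$ be in the given range. Proposition~\ref{prop:path} provides a strongly stable ideal $J\subset A$ with Hilbert function $\Delta u$ and regularity $m$. The ideal $JS$ is strongly stable for $x_n\succ x_{n+1}$, and $x_{n+1}$ is a non-zero-divisor on $S/JS$. Hence $JS$ is saturated and defines a scheme with Hilbert function $u$ and regularity $m$.
\end{proof}

\begin{corollary}\label{cor:algebraic} {\rm (Algebraic Case)}
Let $f$ be the Hilbert function of an ideal of $A$, and let $u(t):=f(0)+\dots+f(t)$. The regularities of the ideals with Hilbert function $f$ are exactly the integers from $m_u$ to $\reg(\lex(f))$. Each of them is attained by a strongly stable ideal.
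\end{corollary}

\begin{proof}
Reduction modulo a linear non-zero-divisor and extension to $S$, as above, show that the ideals with Hilbert function $f$ and the schemes with Hilbert function $u$ have the same set of regularities. Apply Theorem~\ref{th:main} and Proposition~\ref{prop:path}.
\end{proof}

\begin{remark}
In \cite{Cioffi} the number of variables is not fixed in advance. This makes no difference. If $L\subset A$ is a lex-segment ideal and $x_0\succ x_1$ is a new variable, then $(x_0,L)\subset A[x_0]$ is a lex-segment ideal with the same Hilbert function and, by (F2), the same regularity. So the upper bound does not depend on $n$, and it suffices to apply Theorem~\ref{th:main} in a projective space where the least regularity is attained.
\end{remark}

\section{Explicit construction of the intermediate ideals}\label{sec:explicit}

Each exchange is a finite computation. Let $r:=\reg(I)$. Since $d\le r$, if $c\in C$ then $c\wedge r\in C$. So $j$, $a$ and $b$ can be found by inspecting only the terms of degree at most $r$, and $J$ is generated by its terms of degree at most $r+1$. Steps~2 and~3 of the proof of Theorem~\ref{th:exchange} also give the exact value
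\[
\reg(J)=\max\{\reg(I),\,d+1\}.
\]
Unlike the constructions in \cite{Cioffi,Murai}, which start from the Hilbert function alone, this one needs a starting ideal whose regularity does not exceed the desired value.

\begin{example}
Take $A=K[x,y,z]$ with $x\succ y\succ z$, and $J^0=(x,y)^3$, which has Hilbert function $f=(1,3,6,6,6,\dots)$ and regularity $3$. Three exchanges are needed, all with $j=2$. In the table, $k$ runs over $\N$.
\[
\begin{array}{c|c|l|l|c}
a&b&\text{replacement}&\text{new ideal}&\reg\\ \hline
(0,3)&(2,2)&y^3z^k\mapsto x^2z^{k+1}&(x^3,x^2y,x^2z,xy^2,y^4)&4\\
(0,4)&(1,2)&y^4z^k\mapsto xyz^{k+2}&(x^3,x^2y,x^2z,xy^2,xyz^2,y^5)&5\\
(0,5)&(1,1)&y^5z^k\mapsto xz^{k+4}&(x^3,x^2y,x^2z,xy^2,xyz^2,xz^4,y^6)&6
\end{array}
\]
The last ideal is $\lex(f)$, and no ideal with Hilbert function $f$ has a generator of degree less than $3$. So the curves in $\mathbb P^3_K$ with Hilbert function $u(t)=6t-2$ for $t\ge1$ have exactly the regularities $3,4,5,6$.
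\end{example}

\begin{example}
An exchange may leave the regularity unchanged. For $I=(x,y)^2+(x,y,z)^5$ one finds $a=(0,2)$, $b=(1,1)$ and $C=\{2,3,4\}$. The exchange is $J=(x^2,xy,xz,y^3)+(x,y,z)^5$, and both ideals have regularity $5$.
\end{example}

\end{document}
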